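\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pstep}[1]{\par\smallskip Step #1.\ }

\title{Generic Nonexistence of Monotone Equilibrium in\\Multiunit Auctions with Risk Aversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that risk aversion rules out monotone pure-strategy equilibrium in multiunit auctions for an open and dense set of independent type distributions. For every supply of three or more units, one strictly risk-averse bidder is enough. This holds under discriminatory pricing and, for admissible equilibria, under both uniform-price rules. With two units, the same conclusion holds unless her absolute risk aversion is constant near zero surplus. If her absolute risk aversion is strictly decreasing, discriminatory and lowest-winning-bid auctions have no monotone equilibrium for \emph{any} positive densities. We also determine, for each rule and each supply, exactly which concave utilities guarantee existence.
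\end{abstract}

\section{Introduction}\label{sec:introduction}

Treasuries, electricity markets and quota programs allocate identical units by asking each participant for a schedule of bids. Under discriminatory pricing, winners pay their own bids. Under uniform pricing, they pay a common price, set at the lowest winning or the highest losing bid. The theory of these auctions relies heavily on monotone equilibria, in which a bidder whose marginal values rise does not lower any bid. Such equilibria exist when bidders are risk neutral and have independent private values \citep{Reny1999,McAdams2003,McAdams2006,JacksonSwinkels2005}.

For a risk-averse bidder, the surplus earned on early units acts as wealth when she bids for later ones. \citet{McAdams2006} observes that this can make best replies nonmonotone, and \citet{McAdams2007} gives a uniform-price auction with no undominated monotone equilibrium. The strongest nonexistence results we know of are those of \citet{HSX2026}. They fix arbitrary concave utilities, one of them strictly concave. For each supply of at least three units, they construct full-support distributions under which uniform pricing has no admissible monotone equilibrium. For discriminatory pricing they do so for \emph{some} supply, which depends on the utilities. When the bidder has constant absolute risk aversion (CARA), their general construction uses at least four million units. These theorems do not say whether the offending distributions are rare or typical. They also leave open the discriminatory auction at a given supply, and the case of two units without CARA.

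We answer these questions in three theorems. Theorem~\ref{thm:generic} shows that nonexistence is typical. Under the hypotheses of \citet{HSX2026}, it holds on an open and dense set of distributions, for all three rules and every supply of at least three units. With two units, it holds on such a set whenever some bidder's utility is not CARA near zero.

Theorem~\ref{thm:dara} removes the exceptional set in a leading case. If one bidder has strictly decreasing absolute risk aversion (DARA), then discriminatory and lowest-winning-bid auctions with two or more units have no monotone equilibrium for any positive densities. No admissibility restriction is needed. The corresponding statement for highest-losing-bid pricing is false.

Theorem~\ref{thm:classification} identifies the utilities for which existence is guaranteed. With three or more units, every bidder must be risk neutral. With two units, every bidder must have CARA utility, except that highest-losing-bid pricing allows a slightly larger class. For analytic utilities the outcome is a dichotomy: a monotone equilibrium exists either for all distributions or only for a nowhere dense set of them.

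The idea behind genericity is that the lowest bids form a small auction of their own. Starting from any distributions, we give each bidder a small probability of very low values. Types with ordinary values gain far more by outbidding these types than it costs them, so the low types compete mainly with each other. We place a counterexample among them. The difficulty is that the separation is imperfect, and its error can exceed the effect of risk aversion at small stakes. Our argument therefore does not approximate an equilibrium of the small auction. It needs only one optimal bid that is unaffected by the ordinary types.

Several ingredients come from earlier work. The use of a weak and a strong rival, with two types that differ in an intermediate value, is due to \citet{HSX2026}. Our treatment of ties in limits of equilibria follows \citet{Reny1999}, \citet{JSSZ2002}, \citet{JacksonSwinkels2005} and \citet{HSX2026}. The wealth effect behind Theorem~\ref{thm:dara} is the one described by \citet{McAdams2006}, and we show that it operates in every equilibrium. That proof compares risk attitudes as in \citet{Pratt1964} and uses the familiar fact that a higher first-price bid is safer; see \citet{PeaseWhitmeyer2026}. Our results concern the coordinatewise order. \citet{Reny2011} obtains existence for risk-averse bidders by changing the order on types, and \citet{HSX2025} refine his uniform-price result.

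Section~\ref{sec:model} sets out the model. Sections~\ref{sec:generic}, \ref{sec:dara} and~\ref{sec:classification} present the three theorems, and Section~\ref{sec:conclusion} concludes. The proofs are in Appendix~\ref{app:proofs}.

\section{The model}\label{sec:model}

We use the model of \citet{HSX2026}. A seller offers $m\ge2$ identical units to $n\ge2$ bidders. A type is a vector of marginal values in
\[
T_m=\{t\in[0,1]^m:t_1\ge\dots\ge t_m\},
\]
and $V_q(t)=t_1+\dots+t_q$. Types are private and independent. Let $\D$ be the set of profiles $\mu=(\mu_1,\dots,\mu_n)$ of type distributions whose densities are positive almost everywhere on $T_m$. A property holds for \emph{generic} $\mu$ if it holds on a subset of $\D$ that is open in the weak topology and dense in total variation. Such a set is open and dense in both topologies.

A bid is a vector $b_1\ge\dots\ge b_m\ge0$. The $m$ highest unit bids are accepted. Ties are broken by a uniformly random priority order over bidders, with a bidder's earlier units first. We consider three rules. Under \emph{discriminatory pricing}, each accepted unit costs its bid. Under \emph{lowest-winning-bid} and \emph{highest-losing-bid pricing}, it costs the $m$th and the $(m+1)$st highest bid, respectively.

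Surplus is the value of the units won minus the payment. Bidder $i$ maximizes the expectation of $u_i(\text{surplus})$, where $u_i:\R\to\R$ is strictly increasing and concave. We write $u'_-$ and $u'_+$ for one-sided derivatives. A utility $u$ is \emph{CARA on an interval} if $u'_++ru$ is constant on its interior for some $r\ge0$. This includes affine utility.

An \emph{equilibrium} is a profile of measurable pure strategies $\sigma_i$ that are best replies, among all bids, for almost every type. It is \emph{monotone} if each $\sigma_i$ is coordinatewise nondecreasing on a set of probability one. A bid is \emph{admissible} if it is not weakly dominated. We call a bid \emph{standard} if $b\le t$ and, under highest-losing-bid pricing, $b_1=t_1$. An equilibrium is standard if almost all its bids are.

\begin{lemma}[{\citealp[Lemmas 1 and 2 and their proofs]{HSX2026}}]\label{lem:caps}
\leavevmode
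\begin{enumerate}[label=\textup{(\roman*)}]
\item Fix the opposing bids and the priority. Capping each $b_k$ at $t_k$ weakly raises surplus, and does so strictly if some unit was bought at a price above its value. Under highest-losing-bid pricing, raising the first bid to $t_1$ also weakly raises surplus.
\item Under either uniform-price rule, every admissible bid is standard. Under discriminatory pricing with $\mu\in\D$, every equilibrium is standard.
\end{enumerate}
\end{lemma}

Excluding standard monotone equilibria therefore excludes all admissible monotone equilibria under uniform pricing, and all monotone equilibria under discriminatory pricing.

\section{Generic distributions}\label{sec:generic}

\begin{theorem}[Generic nonexistence]\label{thm:generic}
Fix $n\ge2$ and any of the three rules. Suppose that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $m\ge3$ and there is no $\eta>0$ such that $u_1$ is affine on $[0,\eta]$, or
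\item $m=2$ and there is no $\eta>0$ such that $u_1$ is CARA on $[0,\eta]$.
\end{enumerate}
Then, for generic $\mu$, there is no standard equilibrium in which bidder~1's last bid is nondecreasing. In particular, there is no standard monotone equilibrium.
\end{theorem}

\begin{remark}
Every strictly concave $u_1$ satisfies \textup{(a)} when $m\ge3$. Intersecting three open dense sets gives one set that works for all three rules. It contains densities bounded above and away from zero. Thus Theorem~\ref{thm:generic} contains Theorems~1 and~2 of \citet{HSX2026} and extends the latter to every $m\ge3$. The proof of \textup{(a)} does not use $b_1=t_1$, and it applies to any fixed convex combination of the two uniform prices.
\end{remark}

The following example describes the low types that we add. It serves only as an illustration.

\begin{example}\label{ex:core}
Let $n=2$ and $m=3$, and consider types $(x,s,y)$ of bidder~1 with $x$ small. Her rival is weak with a small probability $\omega$ and then has values $(v,0,0)$. Otherwise the rival is strong, with values $(\sqrt x,\sqrt x,0)$. By bidding $v$ on every unit, bidder~1 takes the third unit from the weak rival. Under each rule she also pays $v$ for the single unit that the strong rival leaves her. To first order in $\omega$ and $v$, her net gain is
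\[
\omega\,[u_1(x+s+y)-u_1(x+s)]-v\,u'_{1,-}(x).
\]
Strict concavity makes this expression decrease in $s$. For suitable $v$, competing for the third unit pays at a low value of $s$ but not at a high one.
\end{example}

In an equilibrium, the weak rival may shade her bid, and bidder~1 may sometimes outbid the strong rival or an ordinary type. The proof shows that the reversal survives these possibilities. The high type always has an optimal bid that never wins the last unit, while the low type strictly gains from competing for it.

\section{Decreasing absolute risk aversion}\label{sec:dara}

\begin{theorem}[Nonexistence for all distributions]\label{thm:dara}
Fix $n\ge2$ and $m\ge2$. Suppose that $u_1$ is differentiable with $\log u_1'$ convex on some interval $(0,\eta)$, and that there is no $\eta'>0$ such that $u_1$ is CARA on $[0,\eta']$. Under discriminatory or lowest-winning-bid pricing, for every $\mu\in\D$, there is no equilibrium in which bidder~1's last bid is nondecreasing.
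\end{theorem}

\begin{remark}
The hypothesis holds if $-u_1''/u_1'$ is strictly decreasing near zero, as it is for constant relative risk aversion with positive initial wealth. The theorem covers identically distributed types and allows overbidding.
\end{remark}

For intuition, take a two-unit discriminatory auction in which the highest opposing bid has a smooth distribution function $F$. A bidder who earns $w$ on her first unit and has a small second value $y$ chooses her second bid $b$ so that
\[
\frac{F'(b)}{F(b)}=\frac{u_1'(w+y-b)}{u_1(w+y-b)-u_1(w)}.
\]
Under DARA the right side increases in $w$, so a large rise in her first value lowers her second bid. The proof dispenses with smoothness by showing that almost no type bids at a kink of $F$.

The next example shows that Theorem~\ref{thm:dara} fails under highest-losing-bid pricing. Zero-revenue equilibria of this kind go back to \citet{Noussair1995} and \citet{EWK1998}.

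\begin{example}\label{ex:zero}
Let $n=m=2$, with types uniform on $T_2$ and arbitrary concave utilities. Suppose that each bidder bids $(t_1,0)$. Type $(x,y)$ then earns $x$ for sure. The rival's first bid has distribution function $s^2$, so a second bid $b\le y$ changes expected surplus by
\[
\int_0^b(y-2s)\,2s\dd s-(1-b^2)b=yb^2-b-b^3/3\le0.
\]
By Jensen's inequality and Lemma~\ref{lem:caps}, this is a standard monotone equilibrium. The exceptional set in Theorem~\ref{thm:generic} can therefore be nonempty.
\end{example}

\section{Utilities that guarantee existence}\label{sec:classification}

\begin{theorem}[Characterization]\label{thm:classification}
Fix $n\ge2$, $m\ge2$ and one of the three rules. A standard monotone equilibrium exists for every $\mu\in\D$ if and only if every $u_i$ satisfies the applicable condition below.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $m\ge3$: $u_i$ is affine on $[0,m]$.
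\item If $m=2$ and pricing is discriminatory or lowest-winning-bid: $u_i$ is CARA on $[0,2]$.
\item If $m=2$ and pricing is highest-losing-bid: for some $r_i\ge0$, the function $u'_{i,+}+r_iu_i$ is constant on $(0,1)$ and is at least that constant on $[1,2)$.
\end{enumerate}
When the condition fails for some bidder, nonexistence holds on a nonempty weakly open subset of $\D$.
\end{theorem}

Sufficiency in (a) is essentially the classical risk-neutral result, and sufficiency in (b) is Proposition~3 of \citet{HSX2026}. The class in (c) is strictly larger than the CARA class. For instance, it contains a utility that is exponential on $[0,1]$ and follows its tangent line thereafter. It contains no strictly DARA utility. \citet{McAdams2006} suggested that DARA might yield monotone best replies under highest-losing-bid pricing, and \citet{HSX2026} refuted this for three or more units. Part (c) shows that DARA does not secure a standard monotone equilibrium with two units either.

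An analytic function that is affine or CARA near zero has that form throughout its interval of analyticity. Theorems~\ref{thm:generic} and~\ref{thm:classification} thus give the following dichotomy.

\begin{corollary}
Suppose that every $u_i$ is real analytic on an open interval containing $[0,m]$. If all bidders are risk neutral on $[0,m]$, or if $m=2$ and all utilities are CARA on $[0,2]$, then each rule has a standard monotone equilibrium for every $\mu\in\D$. In every other case, for generic $\mu$, none of the three rules has one.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

With three or more units and a strictly risk-averse bidder, any standard monotone equilibrium can be destroyed by an arbitrarily small change in the distributions, and further small changes do not restore one. Under DARA, two of the three rules have no monotone equilibrium to begin with.

We leave two questions open. First, Theorem~\ref{thm:generic} concerns standard equilibria. Some restriction is unavoidable under highest-losing-bid pricing, where one bidder can always bid $1$ on every unit while the others bid zero. We do not know whether it is needed under lowest-winning-bid pricing outside the case of Theorem~\ref{thm:dara}. Second, for discriminatory and lowest-winning-bid pricing without DARA, we have not determined whether the exceptional set in Theorem~\ref{thm:generic} is empty.

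\appendix
\section{Appendix A}\label{app:proofs}

\subsection{Limits of equilibria}\label{app:limits}

Normalize $u_i(0)=0$ and write $u=u_1$. Let $0<\ell\le K<\infty$ bound the slopes of all utilities on $[-2m,m]$. We use the following estimate without further mention. If a deviation changes surplus by at least $g-h$, where $g,h\ge0$ are random, then it changes expected utility by at least $\ell\,\E g-K\,\E h$.

Fix a bidder, and let $c_1\le\dots\le c_m$ be the $m$ highest opposing bids. Her $k$th bid wins if $b_k>c_k$ and loses if $b_k<c_k$. A tie is decided by the priority, regardless of her other bids. She wins all ties if she is first in priority and loses them all if she is last. If she wins $q$ units, the price $p_k$ of unit $k\le q$ is
\[
b_k,\qquad \min\{b_q,c_{q+1}\},\qquad\text{or}\qquad\max\{b_{q+1},c_q\}
\]
under discriminatory, lowest-winning-bid and highest-losing-bid pricing, respectively. Here $c_{m+1}=\infty$ and $b_{m+1}=0$. In every case,
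\begin{equation}\label{eq:price}
\max\{c_k,b_{q+1}\}\le p_k\le b_k.
\end{equation}
Prices are nondecreasing in bids and do not depend on how ties are resolved. They rise by at most $h$ if no bid rises by more than $h$.

Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be a profile of distributions on the compact set of pairs $(t,b)$ with $b\le t$, drawn independently. A bidder with such a pair who wins all ties has surplus
\[
S^+=\sum_{k}(t_k-p_k)_+\,\1\{b_k\ge c_k\},
\]
where $p_k$ is her bid or the common price. No resolution of ties gives her more, and $S^+$ is upper semicontinuous in her type and all bids. Put
\[
U_i(t,b)=\E\,u_i(S^+),\qquad U_i^*(t)=\max_{b\le t}U_i(t,b),
\]
and call a maximizer \emph{optimal}. The function $U_i^*$ is nondecreasing in $t$.

\begin{lemma}\label{lem:value}
The supremum of bidder $i$'s interim utility under the actual tie rule is $U_i^*(t)$. With $\lambda$ included as an argument, $U_i$ is jointly upper semicontinuous and $U_i^*$ is jointly continuous. Hence limits of optimal bids are optimal.
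\end{lemma}

\begin{proof}
By Lemma~\ref{lem:caps}, no bid yields more than $U_i^*(t)$. Upper semicontinuity of $U_i$ and $U_i^*$ follows from that of $S^+$ and compactness.

Let $(t^N,\lambda^N)\to(t,\lambda)$, and realize the opposing bids on one probability space so that they converge almost surely. Let $b$ be optimal at the limit, and let $h\in(0,1)$. The bid $b+h\1$ eventually wins every unit with $b_k\ge c_k$, whatever the priority. In the limit it pays at most $h$ more for each of them and loses at most $h$ on any other unit. By Fatou's lemma, its interim utility has limit inferior at least $U_i^*(t)-Kmh$. This proves lower semicontinuity. A constant sequence gives the first assertion.
\end{proof}

Given an equilibrium, call a type \emph{regular} if it is interior to $T_m$ and lies in a fixed set of probability one on which bids are best replies and have the other properties assumed of the strategy. For $\mu\in\D$, almost every point of $T_m$ is regular.

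Let $\mathcal E\subseteq\D$ be the set of profiles that have a standard equilibrium in which bidder~1's last bid is nondecreasing. A \emph{limit equilibrium} is a weak limit $\lambda$ of the joint laws of types and bids in a sequence of such equilibria. A profile of type distributions, possibly with atoms, is \emph{obstructed} if it lies outside the weak closure of $\mathcal E$. By compactness, a profile is obstructed exactly when no limit equilibrium has it as its profile of type marginals.

An \emph{allocation} accepts $m$ bids, forming an initial segment of each bidder's vector, with no rejected bid above an accepted one.

\begin{lemma}\label{lem:limit}
Every limit equilibrium has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $(t,b)$ is in the support of $\lambda_i$, then $b$ is standard and optimal at $t$.
\item Almost surely, some allocation gives every bidder her surplus $S^+$. In any such allocation, a bid that is below its marginal value is accepted whenever an equal or lower bid of another bidder is accepted.
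\item If $t\le t'$, bidder~1 has standard optimal bids $b$ at $t$ and $b'$ at $t'$ with $b_m\le b'_m$. If $t'_1<1$, we may take for $b$ any bid such that $(t,b)$ is in the support of $\lambda_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each support point is a limit of regular types and their equilibrium bids, so Lemma~\ref{lem:value} gives (a). For (c), approximate $t$ and $t'$ by ordered pairs of regular types, and pass to a subsequence along which their bids converge. When $t'_1<1$, the approximation of $t$ can be chosen first, so that its bids converge to the prescribed $b$.

For (b), let $M$ be the largest sum of utilities over all allocations. It is upper semicontinuous in types and bids. Along the sequence of equilibria, $\sum_i\E U_i^*(t_i)\le\E M$. By Lemma~\ref{lem:value}, the same inequality holds in the limit, and therefore
\begin{equation}\label{eq:chain}
\sum_i\E U_i^*(t_i)\le\E M\le\sum_i\E\,u_i(S_i^+)\le\sum_i\E U_i^*(t_i).
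\end{equation}
All the inequalities are equalities, which proves the first assertion. Suppose that a bid below its value is rejected while an equal or lower bid of another bidder is accepted. Then the first bidder's highest rejected bid equals the other's lowest accepted bid and is below its own value. Exchanging the two gives an allocation in which the first bidder earns more than $S^+$, which is impossible.
\end{proof}

In a limit equilibrium, outcomes will always refer to a fixed measurable selection of the allocations in (b). Almost every pair $(t,b)$ then earns $U_i^*(t)$. Deviations are evaluated with all ties won.

\begin{lemma}\label{lem:bottom}
Consider a limit equilibrium in which bidder~2 has an atom at the type $(v,0,\dots,0)$ and every bidder $i\ge3$ has an atom at zero. Let $z$ be the smallest first bid paired with this type in the support of $\lambda_2$. If $\lambda_1(b_m<v)>0$, then
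\[
\lambda_1(b_m\le z,\ b_m<v)>0.
\]
Almost surely, these bids of bidder~1 do not win all $m$ units against this type.
\end{lemma}

\begin{proof}
The type earns positive utility by bidding slightly below $v$. Its bid $z$ is optimal, so that bid wins at a price below $v$ with positive probability. Both $z$ and the price are then at least bidder~1's last bid. This proves the first assertion. The second follows from Lemma~\ref{lem:limit}(b), because the type's first bid either exceeds $b_m$ or equals it and is below $v$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}\label{app:generic}

We will establish the following property.
\begin{quote}
(P) For all $\varepsilon,\gamma\in(0,1)$ and every profile $\mu$ supported on $\{t_m\ge\gamma\}$, there is a finitely supported profile $\nu$ such that $(1-\varepsilon)\mu+\varepsilon\nu$ is obstructed.
\end{quote}
In such a mixture, we call types drawn from $\mu$ \emph{large} and types drawn from $\nu$ \emph{core} types.

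Let $k\in\{1,2\}$ with $k<m$, and put $j=m-k$. Define
\[
G(t)=u(V_m(t))-u(V_{m-1}(t)),\qquad C(t)=j\,u'_-(V_j(t)).
\]
A \emph{$k$-reversal} is a pair of types $t^L\le t^H$, with coordinates in $(0,1)$, that differ only in coordinate $m-1$ and satisfy
\[
G(t^L)/C(t^L)>G(t^H)/C(t^H).
\]
Its \emph{size} is $t_1^H$.

\begin{proposition}\label{prop:reversal}
Fix any of the three rules.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If there is a $1$-reversal, some profile is obstructed.
\item If there are $k$-reversals of arbitrarily small size, \textup{(P)} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove both parts together. In (i), take $\varepsilon=1$ and $k=1$, so that there are no large types. In (ii), fix $\varepsilon,\gamma,\mu$ and take a reversal whose size is small in terms of $\varepsilon$ and $\gamma$. The required bounds on the size appear in Steps~2 and~4.

\pstep{1} We construct $\nu$. Put $x=t_1^H$, $y=t_m^H$ and $\theta=\sqrt x$. Write $G_L=G(t^L)$, and define $G_H,C_L,C_H$ likewise. Concavity gives $C_L\ge C_H$ and $G_L\le yC_L$. Fix $\rho$ strictly between $G_H/C_H$ and $G_L/C_L$, so that $\rho<y$. For $\omega\in(0,1)$, set
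\[
v=\rho\omega,\qquad \widehat C_H=(1-\omega)C_H,\qquad
\widehat C_L=j\,u'_-\bigl(V_j(t^L)-jv\bigr)+Km\omega.
\]
Then $\widehat C_L\ge\widehat C_H$. Since $u'_-$ is left continuous, we can fix $\omega$ so small that
\begin{equation}\label{eq:rho}
G_H/\widehat C_H<\rho<G_L/\widehat C_L.
\end{equation}

Under $\nu$, bidder~1 has type $t^H$ and every bidder $i\ge3$ has type zero. With probability $\omega$, bidder~2 is \emph{weak} and has type $(v,0,\dots,0)$. Otherwise she is \emph{strong}, with first $k$ values equal to $\theta$ and the rest zero. Suppose that $\lambda$ is a limit equilibrium for $(1-\varepsilon)\mu+\varepsilon\nu$. Let $\pi$ be the distribution of the bid of type $t^H$.

\pstep{2} We find bids of $t^H$ that do not compete with large or strong types. For $i\ge2$, let $\tau_i$ be the smallest last bid of a large type in the support of $\lambda_i$, with $\tau_i=\infty$ in part (i). Let $\tau$ be the smallest $k$th bid of the strong type in the support of $\lambda_2$. Call a bid $b$ of $t^H$ \emph{modest} if
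\[
b_{j+1}\le\tau\qquad\text{and}\qquad b_1\le\tau_i\quad\text{for all }i\ge2.
\]
We claim that modest bids have positive $\pi$-probability. In part (i), this is Lemma~\ref{lem:bottom} applied to the strong type.

In part (ii), assume $\theta\le\gamma/2$. Take a support point attaining $\tau_i$, and raise all its bids to at least $\theta$. This costs at most $m\theta$. It adds the last unit, with surplus at least $\gamma/2$, whenever all other bidders have core types and bidder~1's first bid exceeds $\tau_i$. Next take a support point attaining $\tau$, and raise its first $k$ bids to at least $x$. This costs at most $mx$. It adds unit $k$, with surplus at least $\theta/2$, whenever all other bidders have core types and bidder~1's $(j+1)$st bid exceeds $\tau$. Optimality gives
\[
\pi(b_1>\tau_i)\le\frac{2Km\theta}{\ell\gamma\varepsilon^{n-1}},\qquad
\pi(b_{j+1}>\tau)\le\frac{2Km\theta}{\ell\varepsilon^{n-1}}.
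\]
These bounds do not involve $\omega$. For small $x$, the $n$ probabilities sum to less than one, which proves the claim.

If a modest bid won a unit when some rival is large, Lemma~\ref{lem:limit}(b) would give that rival $m$ units. If it won $j+1$ units against the strong type, the same lemma would give that type $k$ units. Both are impossible. Thus, almost surely, a modest bid wins nothing when some rival is large, and wins at most $j$ units against the strong type.

\pstep{3} We compare the two types. Put $W(t)=U_1^*(t)/\varepsilon^{n-1}$ and
\[
R_L=(1-\omega)u(V_j(t^L))+\omega u(V_{m-1}(t^L)),
\]
and define $R_H$ likewise. Let $g=W(t^H)-R_H$. The zero bid shows that $g\ge0$.

Consider a modest bid that earns $U_1^*(t^H)$ and has the properties just established, as almost every modest bid does. Let $d$ be its last coordinate. Let $f$ be the probability that it wins all units, given that all rivals have core types and bidder~2 is weak. By \eqref{eq:price}, its surplus against the strong type is at most $V_j(t^H)-jd$. Ignoring payments against the weak type and using concavity, we obtain
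\begin{equation}\label{eq:upper}
0\le g\le\omega fG_H-\widehat C_Hd.
\end{equation}
By \eqref{eq:rho}, it follows that $d<v$.

Let type $t^L$ bid $d'\in[0,v]$ on every unit. When all rivals have core types, she wins at least $j$ units against the strong type and at least $m-1$ against the weak type. Each unit costs at most $d'$, and her surplus is never negative. If she wins all units against the weak type with probability at least $f'$, then
\begin{equation}\label{eq:lower}
W(t^L)-R_L\ge\omega f'G_L-\widehat C_Ld'.
\end{equation}
If $g=0$, take $(d',f')=(v,1)$. The right side of \eqref{eq:lower} is positive by \eqref{eq:rho}. If $g>0$, then $f>0$, and we take $(d',f')=(d,f)$. By \eqref{eq:rho} and \eqref{eq:upper},
\[
\widehat C_L\Bigl(\frac{\omega fG_L}{\widehat C_L}-d\Bigr)
>\widehat C_H\Bigl(\frac{\omega fG_H}{\widehat C_H}-d\Bigr)\ge g.
\]
In both cases,
\begin{equation}\label{eq:gap}
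W(t^L)-R_L>W(t^H)-R_H.
\end{equation}

\pstep{4} We show that the last unit is of no use to $t^H$. Let $z$ be the weak type's smallest first bid. Modest bids have $b_m<v$, so Lemma~\ref{lem:bottom} gives $\lambda_1(b_m\le z,\ b_m<v)>0$. These bids do not win the last unit against the weak type.

A large type using such a bid could raise all its bids to at least $v$. It would gain at least $\gamma/2$ with probability $\varepsilon^{n-1}\omega$, at a cost of at most $mv\le m\omega x$. This is profitable if $2Kmx<\ell\gamma\varepsilon^{n-1}$, which we assume in part (ii). Hence these bids come from $t^H$. Both of the sets
\[
\{b_m<v,\ b_m\le z\}\qquad\text{and}\qquad\{b_m<v,\ b_m\le\min\{\tau,\tau_2\}\}
\]
therefore have positive $\pi$-probability, the second because it contains almost all modest bids.

One of the two sets contains the other. Against a bid in the smaller set, bidder~2's first bid almost surely either exceeds $b_m$ or equals it and is below her value. By Lemma~\ref{lem:limit}(b), such a bid almost never wins the last unit. Write $t[s]$ for the type $t$ with its last value replaced by $s$. Lowering the last coordinate of this bid to zero shows that
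\begin{equation}\label{eq:useless}
W(t^H)=W(t^H[0]).
\end{equation}

\pstep{5} We derive a contradiction. Take an optimal bid at $t^L[0]$ and use it at $t^H[0]$. Utility weakly rises in every state. When at least $m-1$ units are won, the original surplus is at most $V_{m-1}(t^L)$. By concavity, utility then rises by at least $u(V_{m-1}(t^H))-u(V_{m-1}(t^L))$. When all rivals have core types, this happens against the weak type, and also against the strong type if $k=1$. If $k=2$, the two types have the same $V_j$. Hence
\[
W(t^H[0])-W(t^L[0])\ge R_H-R_L.
\]
With \eqref{eq:gap} and \eqref{eq:useless}, this gives $W(t^L)>W(t^L[0])$.

By continuity, $W(t^L[s])>W(t^L[0])$ for some $s\in(0,y)$. Every optimal bid at $t^L[s]$ thus has $\Prb(b_m\ge c_m)>0$. By Lemma~\ref{lem:limit}(c), so does some optimal bid $b'$ at $t^H[s]$. Therefore
\[
U_1^*(t^H)\ge U_1(t^H,b')>U_1^*(t^H[s])\ge U_1^*(t^H[0]),
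\]
contrary to \eqref{eq:useless}.
\end{proof}

The next two results handle two units. Put
\[
I(w,y)=\frac{u(w+y)-u(w)}{u'_-(w)}.
\]
For $m=2$ and $\eta\le1$, there is no $1$-reversal of size below $\eta$ exactly when $I(\cdot,y)$ is nondecreasing on $[y,\eta)$ for every $y\in(0,\eta)$.

\begin{lemma}\label{lem:logconvex}
If $I(\cdot,y)$ is nondecreasing on $[y,\eta)$ for every $y\in(0,\eta)$, then $u$ is continuously differentiable and $\log u'$ is convex on $(0,\eta)$. If each $I(\cdot,y)$ is constant there, then $u$ is CARA on $[0,\eta]$.
\end{lemma}

\begin{proof}
The function $A_y(w)=2[y-I(w,y)]/y^2$ is nonnegative and nonincreasing in $w$. As $y\downarrow0$, it has a finite limit $A(w)$ at almost every $w$, because a concave function has a second-order expansion almost everywhere. Monotonicity makes the convergence locally bounded and makes $A$ nonincreasing. Moreover,
\[
u'_-(w)A_y(w)=-\frac{2}{y^2}\bigl[u(w+y)-u(w)-yu'_-(w)\bigr]
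\]
converges to $-u''$ in the sense of distributions. Hence $u''=-Au'_-$ is a locally bounded function. Thus $u'$ is locally Lipschitz and $(\log u')'=-A$ almost everywhere. Under the second hypothesis, $A$ is constant.
\end{proof}

\begin{proposition}\label{prop:two}
Let $m=2$ and consider highest-losing-bid pricing. Suppose that $u$ is differentiable on $(0,\eta)$, where $\eta\le1$, and that $\log u'$ is convex but not affine there. Then some profile is obstructed. If these hypotheses hold for arbitrarily small $\eta$, \textup{(P)} holds.
\end{proposition}

\begin{proof}
Choose $0<x_L<x_H<\eta$ and a small $a\in(0,x_L/6)$ such that all slopes of $\log u'$ on $[x_L-a,x_L]$ are strictly below its slopes on $[x_H-a,x_H]$. Then $u(x_L-a+\cdot)$ is a strictly concave transformation of $u(x_H-a+\cdot)$ on $[0,a]$. By Jensen's inequality, some $z\in(0,a)$ satisfies
\begin{equation}\label{eq:lottery}
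\begin{aligned}
u(x_L-z)&>\tfrac12u(x_L)+\tfrac12u(x_L-a),\\
u(x_H-z)&<\tfrac12u(x_H)+\tfrac12u(x_H-a).
\end{aligned}
\end{equation}
Since $u_2(s)/s\to u'_{2,+}(0)>0$ as $s\downarrow0$, we may also assume that
\begin{equation}\label{eq:rival}
\tfrac34u_2(4a)+\tfrac14u_2(2a)>u_2(3a).
\end{equation}

Under $\nu$, bidder~1 has type $(a,0)$ with probability $3/4$ and type $(x_H,0)$ otherwise. Bidder~2 has types $(3a,3a)$ and $(3a,0)$ with equal probabilities. All other bidders have type zero. Suppose that there is a limit equilibrium for $(1-\varepsilon)\mu+\varepsilon\nu$, with $\varepsilon=1$ for the first assertion. By Lemma~\ref{lem:limit}(a), first bids equal first values.

For the second assertion, take $\eta$ small in terms of $\varepsilon$ and $\gamma$. Every large type of bidder~1 then has a second bid of at least $3a$, and every large type of another bidder has a second bid of at least $x_H$. Otherwise, raising both bids to at least $x_H$ would add surplus $\gamma/2$ with probability at least $\varepsilon^{n-1}/4$, at a cost of at most $2\eta$. By \eqref{eq:price}, the core types of bidder~2 earn nothing when a rival is large. The same is true of bidder~1's types with $t_1\le x_H$. In both assertions, these types therefore optimize against core types alone.

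Consider bidder~2's type $(3a,3a)$ with second bid $s$. If $s<a$, her surplus is $3a-s$. If $s\ge a$, it is $4a$ with probability $3/4$ and $3a-s$ otherwise. By \eqref{eq:rival}, she bids $s=a$.

Bidder~1 thus faces the bids $(3a,a)$ and $(3a,0)$ with equal probabilities. Consider her types $(x,6a-z)$ for $x\in\{x_L,x_H\}$, with standard bids. A second bid of at least $3a$ gives $x-z$ for sure. The best second bid below $3a$ is zero, which gives $x-a$ or $x$ with equal probabilities. By \eqref{eq:lottery}, the lower type must bid at least $3a$ and the higher type must bid less. This contradicts Lemma~\ref{lem:limit}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
We first show that (P) implies the conclusion. The obstructed profiles form a weakly open set disjoint from $\mathcal E$. Given $\mu\in\D$ and $\varepsilon\in(0,1)$, choose $\gamma>0$ with $\mu_i(t_m\ge\gamma)>1-\varepsilon$ for all $i$. Condition each $\mu_i$ on this event and apply (P). Replace each atom of $\nu$ by the uniform distribution on a small neighborhood in $T_m$, and mix in a small uniform component on $T_m$. The resulting profile belongs to $\D$ and is still obstructed. Each of its distributions is within $3\varepsilon$ of $\mu_i$ in total variation. If the original densities are bounded, the new ones are bounded above and away from zero.

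In case (a), suppose that there is no $2$-reversal of size below some $\eta\in(0,1)$. Consider the types $(x,\dots,x,s,y)$ with $0<y\le s\le x<\eta$. For $k=2$, the quantity $C$ does not depend on $s$, and $G$ is nonincreasing in $s$. So $G$ is constant in $s$. By concavity, $u$ is affine on $[(m-2)x+y,(m-1)x]$. The interiors of these intervals cover $(0,\eta)$, so $u$ is affine on $[0,\eta]$. This contradicts (a). Proposition~\ref{prop:reversal} therefore gives (P).

In case (b), Proposition~\ref{prop:reversal} gives (P) if there are $1$-reversals of arbitrarily small size. Otherwise, $\log u'$ is convex near zero by Lemma~\ref{lem:logconvex}, and by (b) it is not affine on any $(0,\eta)$. Under highest-losing-bid pricing, Proposition~\ref{prop:two} gives (P). Under the other two rules, the conclusion follows from Theorem~\ref{thm:dara}, whose proof below is independent of this one.
\end{proof}

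\subsection{Proof of Theorem~\ref{thm:dara}}\label{app:dara}

\begin{proof}
Fix $\mu\in\D$ and an equilibrium, which need not be standard. We use the actual tie rule and assume $\eta\le1$. By Lemma~\ref{lem:caps}(i), a regular type almost surely pays no more than its value for any unit.

Suppose that a regular type raises only its $k$th bid, to a level $a\le t_k/(2m)$ that preserves the order of its bids. Let $P$ and $P'$ be the probabilities that this bid wins before and after the change. Under the two rules considered, nothing changes when the new bid loses. Surplus rises by at least $t_k/2$ when the unit is newly won, and falls by at most $ma$ when it was already won. Hence
\begin{equation}\label{eq:raise}
\ell t_k(P'-P)\le2KmaP.
\end{equation}

\pstep{1} We show that all bids are positive almost surely, and that every bidder's first bid has essential infimum zero. Fix a bidder, and let $q$ be the number of her thresholds $c_k$ with essential infimum zero.

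Suppose that a regular type's first zero bid has index $k\le q$, and raise it to a small $a>0$. Then $P'\ge\Prb(c_k<a)>0$. Because she loses all ties when last in priority, $P\le(1-1/n)P'$. This contradicts \eqref{eq:raise} for small $a$. Her first $q$ bids are therefore positive.

Suppose that $q<m$, so that $c_{q+1}\ge a$ almost surely for some $a>0$. Take a regular type with $t_1<a$. Put $a'=\min\{a,b_q\}>0$, or $a'=a$ if $q=0$. At least $m$ bids are at or above $a'$, so every unit costs at least $a'$. With positive probability, all rivals have first values below $a'$. Almost surely no rival wins on this event. She then wins all units, at prices of at least $c_m\ge a>t_1$, a contradiction.

Thus $q=m$ for every bidder, which proves both claims. It follows that regular types have $b_m\le t_m$, and that under discriminatory pricing they have $b\le t$. An overbid of either kind would win at a loss with positive probability.

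\pstep{2} For each $\delta\in(0,1)$, there is $\beta(\delta)>0$ such that bidder~1's regular types with $t_{m-1}\ge\delta$ have $b_{m-1}>\beta(\delta)$. We argue by induction on $k\le m-1$. Suppose that $b_{k-1}$ is bounded away from zero on these types, or that $k=1$. Fix $a\in(0,\delta/(2m)]$ below that bound. If $b_k<a$, then \eqref{eq:raise} holds with $P'\ge\Prb(c_k<a)>0$ and $P\le\Prb(c_k\le b_k)$. The last probability tends to zero with $b_k$, because all opposing bids are positive. So $b_k$ is bounded away from zero.

\pstep{3} We show that bidder~1's last bid has no atom in $(0,\beta(1/2))$. Suppose that $z$ is such an atom, and fix a rival $i$. Consider two events, in both of which all bidders other than $1$ and $i$ bid below $z/2$. In $E_1$, bidder~1 has $t_{m-1}\ge1/2$ and $t_m<z/2$. In $E_2$, her last bid is $z$ and bidder $i$ is last in priority. Let $\pi>0$ be a lower bound on both probabilities.

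For bidder $i$'s thresholds, choose $h\in(0,z/2)$ so that
\[
K\sum_k\Prb(z-h\le c_k<z)<\ell\pi/2.
\]
Then choose $\zeta>0$ with $Km\zeta<\ell\pi h/4$. Finally, choose $e\in(0,h/4)$ with $2Kme<\ell\pi(\zeta-e)$. Suppose that a regular type of bidder $i$ has a first bid in $(z-e,z]$.

If $t_1\ge z+\zeta$, let her raise this bid to $z+e$. She gains at least $\zeta-e$ on $E_2$, where she previously won nothing, and never loses more than $2me$. This is profitable.

If $t_1<z+\zeta$, let her cap all her bids at $z-h$. On $E_1$ we have $c_1<z/2$ and $c_2>z$. She wins exactly one unit and pays her first bid, both before and after the change, so she saves at least $3h/4$. Prices never rise. If she loses unit $k$, then $c_k\in[z-h,z]$, and by \eqref{eq:price} that unit earned at most $\zeta+h\1\{c_k<z\}$. By the choice of $h$ and $\zeta$, this deviation is also profitable.

Thus, for small $e$, no rival's first bid has mass in $(z-e,z]$. Bidder~1 can lower her last bid from $z$ to $z-e/2$ without changing the allocation. She pays less when she wins all units, which has positive probability. This is a contradiction.

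\pstep{4} We select two types. Let $X=c_m$ be the highest bid opposing bidder~1, and let $F$ be its distribution function. By Step~1, $F(b)>0$ for $b>0$. Let $\mathcal K$ consist of the atoms of $F$ and the points $b$ at which
\begin{equation}\label{eq:slope}
F(b+h)\le F(b)+\kappa h+o(|h|)\qquad(h\to0)
\end{equation}
holds for two different values of $\kappa$. A point of the second kind is a strict local maximizer of $F(s)-\kappa s$ for some rational $\kappa$. A function has only countably many strict local maximizers, so $\mathcal K$ is countable. By Steps~1 and~3, almost every type with $t_m<\beta(1/2)$ has its last bid outside $\mathcal K$.

Fix $\delta\in(0,\eta/(2m))$, and define $s_0>0$ by $u(2s_0)=\Prb(X<\delta/2)\,u(\delta/2)$. The function $\log u'$ is convex and not affine on $(0,s_0)$. We can therefore choose $\delta'\in(0,\delta/2)$ so that its slopes on $(0,2m\delta']$ are strictly below its slopes on $[s_0,\eta)$. By Fubini's theorem, there is a positive
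\[
y<\min\{\beta(1/2),\beta(\delta),\beta(\delta'),\delta',s_0/m\}
\]
and there are regular types $t\le t'$ with the following properties. Both have last value $y$. Their other values lie in $[\delta',2\delta']$ and $[\delta,2\delta]$, respectively. Their last bids $b$ and $b'$ lie outside $\mathcal K$. By Step~2, all their other bids exceed $y$.

Hold those other bids fixed, and let the last bid be $z\in(0,y]$. The outcome depends on $z$ only when $X\le y$, and then the first $m-1$ units are won. Under discriminatory pricing, let $\chi=0$ and let $w$ be type $t$'s surplus on these units. Under lowest-winning-bid pricing, let $\chi=m-1$ and $w=V_{m-1}(t)$. Define $w'$ likewise for $t'$. When $X\le y$, the two types have surpluses $w+\xi$ and $w'+\xi$, where
\[
\xi=\begin{cases}y-(1+\chi)z&\text{if the last unit is won},\\-\chi X&\text{otherwise.}\end{cases}
\]
For either type, a bid $z<y/m$ is strictly better than $z=y$. Hence $b,b'\in(0,y)$.

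For $\xi\in[-\chi y,y]$, we have $w+\xi\in[0,2m\delta']$. Type $t'$ can earn at least $u(2s_0)$ by bidding $(\delta/2,0,\dots,0)$, and her equilibrium surplus never exceeds $w'+y$. Thus $w'+y\ge2s_0$, and $w'+\xi\in[s_0,\eta)$. By the choice of $\delta'$,
\begin{equation}\label{eq:ratio}
u'(w'+\xi)/u'(w+\xi)\quad\text{is strictly increasing in }\xi.
\end{equation}
Equivalently, $u(w'+\cdot)$ is a strictly convex increasing transformation of $u(w+\cdot)$.

\pstep{5} We show that $b'<b$. Suppose first that $b<b'$. The two bids give the same outcome when $X>b'$, and $b'$ is not an atom of $F$. Conditional on $X<b'$, the bid $b'$ gives the sure amount $\xi=y-(1+\chi)b'$. The bid $b$ gives a lottery that exceeds this amount with positive probability. Type $t$ weakly prefers the lottery. By \eqref{eq:ratio}, type $t'$ strictly prefers it, contrary to the optimality of $b'$.

Suppose next that $b=b'$. The function
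\[
z\longmapsto\int_{[0,z]}\bigl[u(w+y-(1+\chi)z)-u(w-\chi s)\bigr]\dd F(s)
\]
is right continuous. Away from the atoms of $F$, it differs by a constant from type $t$'s payoff. It is therefore maximized on $(0,y)$ at $b$. Put $\xi_0=-\chi b$ and $\xi_1=y-(1+\chi)b>\xi_0$. Expanding the integrand around $z=s=b$ shows that \eqref{eq:slope} holds with
\[
\kappa=\frac{(1+\chi)F(b)\,u'(w+\xi_1)}{u(w+\xi_1)-u(w+\xi_0)}.
\]
It also holds with $w'$ in place of $w$. By \eqref{eq:ratio}, the second value of $\kappa$ is strictly larger. Hence $b\in\mathcal K$, a contradiction.

So $t\le t'$ and $b'<b$. The two types can be chosen in any prescribed set of probability one, and bidder~1's last bid is not nondecreasing.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:classification}}\label{app:classification}

\begin{proof}[Proof of necessity]
The set $\D$ is weakly dense among all profiles. After relabeling the bidders, it suffices to show that if no profile is obstructed, then $u=u_1$ satisfies the stated condition. This also gives the last assertion of the theorem.

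\pstep{1} Let $m\ge3$. By Theorem~\ref{thm:generic}, $u$ is affine near zero. Let $[0,s]$ be the largest initial subinterval of $[0,m]$ on which it is affine, and suppose that $s<m$. Choose $y$ with
\[
\max\{0,s-m+1\}<y<s/m,
\]
so that $(m-1)y<s-y<m-1$. Take $x$ slightly above $(s-y)/(m-1)$ and put $t^H=(x,\dots,x,y)$. Obtain $t^L$ by lowering coordinate $m-1$ until $V_{m-1}(t^L)=s-y$.

For $k=1$, the ratio $G/C$ equals $y/(m-1)$ at $t^L$. It is strictly smaller at $t^H$, because $V_{m-1}(t^H)<s<V_m(t^H)$. This is a $1$-reversal, and Proposition~\ref{prop:reversal} gives a contradiction. So (a) holds.

\pstep{2} Let $m=2$. By Proposition~\ref{prop:reversal}, each $I(\cdot,y)$ is nondecreasing on $[y,1)$. By Lemma~\ref{lem:logconvex}, $u$ is differentiable and $\log u'$ is convex on $(0,1)$.

Under highest-losing-bid pricing, Proposition~\ref{prop:two} shows that $u'(w)$ is proportional to $e^{-rw}$ on $(0,1)$ for some $r\ge0$. Hence $e^{rw}[u(w+y)-u(w)]$ is nondecreasing in $w$. Its right derivative gives
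\begin{equation}\label{eq:extend}
(u'_++ru)(w+y)\ge(u'+ru)(w)\qquad(0<y<w<1).
\end{equation}
The right side is constant, and $w+y$ ranges over $(0,2)$. This is (c).

\pstep{3} Under the other two rules, we show that each $I(\cdot,y)$ is constant on $[y,1)$. Lemma~\ref{lem:logconvex} then makes $u$ CARA on $[0,1]$, and \eqref{eq:extend} holds with equality, which gives (b).

Suppose instead that $I(x_L,y)<I(x_H,y)$ for some $y\le x_L<x_H<1$. For small $z\in(0,y)$, there is $\omega\in(0,1)$ with
\begin{equation}\label{eq:insurance}
\frac{u(x_L+z)-u(x_L)}{u(x_L+y)-u(x_L)}>\omega>\frac{u(x_H+z)-u(x_H)}{u(x_H+y)-u(x_H)}.
\end{equation}
Put $v=(y-z)/2$. Give bidder~1 the type $(x_L,y)$. Give bidder~2 the type zero with probability $\omega$ and the type $(v,0)$ otherwise. All other bidders have type zero. Consider a limit equilibrium for this profile.

The bid $(v,v)$ gives bidder~1 at least $u(x_L+z)$. A bid that never wins both units against $(v,0)$ gives at most $\omega u(x_L+y)+(1-\omega)u(x_L)$, which is less by \eqref{eq:insurance}. By Lemma~\ref{lem:bottom}, her second bid is at least $v$ almost surely.

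By Lemma~\ref{lem:limit}(c), type $(x_H,y)$ has an optimal bid with $b_2\ge v$. This bid wins both units and pays at least $2v$, so it gives at most $u(x_H+z)$. The zero bid gives at least $\omega u(x_H+y)+(1-\omega)u(x_H)$, which is more by \eqref{eq:insurance}. This contradiction shows that the profile is obstructed.
\end{proof}

\begin{proof}[Proof of sufficiency]
Standard bids give surplus in $[0,m]$. By Lemma~\ref{lem:caps}, only the utilities on that interval matter.

\pstep{1} In case (b), we apply Proposition~3 of \citet{HSX2026}. It states that with two units, independent type densities and CARA utilities, whose coefficients may differ or be zero, each of the three rules has a monotone equilibrium with $\sigma_i(t)\le t$.

\pstep{2} In case (c), we adapt the lattice argument in the proof of that proposition. Let each bidder $i$ bid $(x,\beta_i(x,y))$ at type $(x,y)$, where $\beta_i$ is nondecreasing and $0\le\beta_i\le y$. Fix a bidder and drop her index. The highest opposing bid $X=c_2$ is atomless and does not depend on the rivals' functions $\beta_i$. The second highest, $Z=c_1$, is nondecreasing in them. For $0\le b\le y$, the gain from bidding $(x,b)$ instead of $(x,0)$ is
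\[
\E\bigl[(u(x+y-2X)-u(x-X))\1\{X<b\}\bigr]-\int_0^b\Prb(Z<s<X)\,u'(x-s)\dd s.
\]

Multiply this continuous function of $b$ by $e^{rx}$. Since $u'(s)$ is proportional to $e^{-rs}$ on $(0,1)$, the second integrand no longer depends on $(x,y)$. It is nonincreasing in the rivals' functions. The first integrand is nondecreasing in $y$. It is also nondecreasing in $x$, because its right derivative is
\[
e^{rx}\bigl[(u'_++ru)(x+y-2X)-(u'_++ru)(x-X)\bigr]\ge0.
\]
The objective thus has increasing differences between $b$ and both the type and the rivals' functions. Its greatest maximizer on $[0,y]$ is nondecreasing in all of these. The functions $\beta_i$ form a complete lattice and are Lebesgue measurable. Tarski's theorem gives a fixed point, which is a standard monotone equilibrium by Lemma~\ref{lem:caps}.

\pstep{3} In case (a), take $u_i(s)=s$. We give the argument in order to obtain an equilibrium that is standard. As in \citet{McAdams2003}, the payment is additively separable in a bidder's own bids. Indeed, let $A_k$ indicate that her $k$th bid is accepted. Her payments under the two uniform-price rules are
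\begin{gather*}
\sum_qq\,\bigl[A_q\min\{b_q,c_{q+1}\}-A_{q+1}c_{q+1}\bigr],\\
\sum_qq\,\bigl[(1-A_{q+1})\max\{b_{q+1},c_q\}-(1-A_q)c_q\bigr],
\end{gather*}
with $A_{m+1}=0$ and $A_{m+1}c_{m+1}=0$.

Fix an integer $N$, and let $\lfloor t\rfloor$ be $t$ rounded down to multiples of $1/N$. Restrict type $t$ to bids on this grid that are standard for $\lfloor t\rfloor$, and add $t\cdot b/N$ to its payoff. Against any distributions of opposing grid bids, the payoff is separable in $b$. The coefficient of $t_k$ depends only on $b_k$ and is strictly increasing in it. If $b$ and $b'$ are feasible for $t\le t'$, then $b\wedge b'$ is feasible for $t$ and $b\vee b'$ is feasible for $t'$. Hence a greatest maximizer exists and is nondecreasing in $t$.

The maximizer is unique for almost every $t$, since distinct bids give affine functions of $t$ with distinct gradients. Its distribution therefore depends continuously on the opposing distributions. Brouwer's theorem yields a monotone equilibrium $\sigma^N$ of the modified game. By Helly's selection theorem \citep[Lemma A.10]{Reny2011}, a subsequence converges almost everywhere to a monotone profile $\sigma$, which is standard. Let $\lambda$ be its joint law of types and bids.

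Take the deviation $b+h\1$ from the proof of Lemma~\ref{lem:value} and round it up to the grid. Cap it at $\lfloor t\rfloor$ and, under highest-losing-bid pricing, raise its first coordinate to $\lfloor t_1\rfloor$. By Lemma~\ref{lem:caps}, applied to the type $\lfloor t\rfloor$, these changes cost $O(1/N)$. So the expected surplus of type $t$ under $\sigma^N$ has limit inferior at least $U_i^*(t)$. By Fatou's lemma and the upper semicontinuity of $M$, \eqref{eq:chain} holds for $\lambda$. Hence almost every bid is optimal, and the conclusion of Lemma~\ref{lem:limit}(b) holds.

By independence and the existence of densities, almost surely no bid equals a marginal value of another bidder. Equal bids of different bidders are therefore below their values, and by Lemma~\ref{lem:limit}(b) they are accepted or rejected together. The allocation is thus almost surely unique, and every bidder receives $S^+$ under the actual tie rule. Almost every type earns $U_i^*(t)$, so $\sigma$ is an equilibrium by Lemma~\ref{lem:value}.
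\end{proof}

\end{document}
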